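\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\piee}{\pi_{\wedge}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\let\eps=\varepsilon
\let\phi=\varphi
\let\rho=\varrho

\begin{document}
\title{The growth of $\piee$ on cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Tur\'an density $\piee(F)$ of a $3$-uniform hypergraph $F$ in cherry-dense hypergraphs. Reiher, R\"odl, and Schacht proved $\piee(K^{(3)}_{2^r})\le\frac{r-2}{r-1}$, with equality for $r=2,3,4$. We show that this bound is far from sharp for large $r$ and determine the correct order of magnitude,
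\[
1-\piee(K_t^{(3)})=\Theta\Bigl(\frac{\log\log t}{\log t}\Bigr).
\]
We also lower the bound on $\piee(K_9^{(3)})$ and $\piee(K_{10}^{(3)})$ from $2/3$ to $3/5$. Both results rest on a general theorem: for every $F$ the density $\piee(F)$ is determined by finite palettes. This answers a question of Reiher that was left open by Lamaison.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems in uniformly dense hypergraphs}
All hypergraphs in this article are $3$-uniform, $K_t=K_t^{(3)}$ is the complete hypergraph on $t$ vertices, and logarithms are natural. The Tur\'an density of a hypergraph $F$ is the limiting edge density of the densest large $F$-free hypergraphs. It is unknown for every clique with at least four vertices. Erd\H os and S\'os~\cite{ES} proposed to admit only host hypergraphs whose edges are spread over all large sets of vertices. For $K_4$ their problem was solved very recently~\cites{Bucic,KKLLSW}. We are concerned with the following stronger requirement, introduced by Reiher, R\"odl, and Schacht~\cite{RRS}.

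\begin{dfn}
A hypergraph $H=(V,E)$ is \emph{$(d,\eta,\wedge)$-dense} if for all $P,Q\subseteq V\times V$ the set $K$ of triples $(x,y,z)$ with $(x,y)\in P$ and $(x,z)\in Q$ has at least $d|K|-\eta|V|^3$ members satisfying $\{x,y,z\}\in E$. For a hypergraph $F$ with at least one edge, $\piee(F)$ is the supremum of those $d\in[0,1]$ for which there are, for every $\eta>0$, arbitrarily large $F$-free $(d,\eta,\wedge)$-dense hypergraphs.
\end{dfn}

The main theorem of~\cite{RRS} states that
\begin{equation}\label{eq:RRS}
\piee(K_{2^r})\le\frac{r-2}{r-1}\qquad\text{for all } r\ge2.
\end{equation}
Together with the constructions given there it determines $\piee(K_t)$ for $4\le t\le16$, apart from $t=5,9,10$. Berger, Piga, Reiher, R\"odl, and Schacht~\cite{BPRRS} later proved
\begin{equation}\label{eq:K5}
\piee(K_5)=\tfrac13 .
\end{equation}
To our knowledge~\eqref{eq:RRS} has remained the best upper bound for every $t\ge6$. For large $t$ it gives $1-\piee(K_t)=\Omega(1/\log t)$, whereas the constructions in~\cite{RRS} only show $1-\piee(K_t)=O(\log\log t/\log t)$.

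\subsection{Main results}
We prove that the second of these estimates has the correct order. A hypergraph is \emph{$t$-colourable} if its vertex set is the union of $t$ sets containing no edge.

\begin{thm}\label{thm:main}
As $t\to\infty$ we have
\[
\Bigl(\frac1{12}-o(1)\Bigr)\frac{\log\log t}{\log t}\le 1-\piee(K_t)\le\bigl(1+o(1)\bigr)\frac{\log\log t}{\log t}.
\]
The first inequality holds, uniformly, for all $t$-colourable hypergraphs in place of $K_t$.
\end{thm}

Thus a density above $\frac{r-2}{r-1}$ forces a clique of order $r^{(1/12-o(1))r}$ instead of $2^r$, and this is optimal up to the constant in the exponent. The new part of Theorem~\ref{thm:main} is the first inequality. One ingredient of its proof is the recent superexponential lower bound of OpenAI~\cite{OpenAI} on the $m$-colour Ramsey number $R(3;m)$ of the triangle (Theorem~\ref{thm:Ramsey} below).

Our second result also applies to small cliques. It is most easily expressed in terms of
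\[
\kappa(F)=\frac1{1-\piee(F)}\in[1,\infty].
\]

\begin{thm}\label{thm:double}
For every $t\ge3$ we have $\kappa(K_{2t})\le\kappa(K_t)+1$. Consequently,
\[
\piee(K_{5\cdot2^j})\le\frac{2j+1}{2j+3}\qquad\text{for all } j\ge0 .
\]
\end{thm}

This improves on~\eqref{eq:RRS} for every $t$ with $2^{j+2}<t\le5\cdot2^j$ and $j\ge1$. The first new cases are
\[
\tfrac12\le\piee(K_9)\le\piee(K_{10})\le\tfrac35
\qquad\text{and}\qquad
\tfrac23\le\piee(K_{17})\le\dots\le\piee(K_{20})\le\tfrac57,
\]
where the lower bounds are from~\cite{RRS} and the previous upper bounds were $2/3$ and $3/4$.

\subsection{Lower bound constructions}
The known lower bounds on $\piee$ come from palettes. We use the ordered version from Reiher's survey~\cite{Reiher}. A \emph{palette} over a finite nonempty set $C$ of \emph{colours} is a set $T\subseteq C^3$. We write
\[
\langle a,b;c\rangle_1=(c,a,b),\qquad \langle a,b;c\rangle_2=(a,c,b),\qquad \langle a,b;c\rangle_3=(a,b,c),
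\]
and for $h\in[3]$ we put $N_h(a,b)=\{c\in C\colon\langle a,b;c\rangle_h\in T\}$. The palette is \emph{$d$-dense} if $|N_h(a,b)|\ge d|C|$ for all $h\in[3]$ and all $a,b\in C$, \emph{including $a=b$}.

Given an ordering $<$ of $V(F)$ and a map $\chi\colon V(F)^{(2)}\to C$ on the pairs of vertices, the \emph{pattern} of an edge $u<v<w$ of $F$ is $(\chi(uv),\chi(uw),\chi(vw))$. We say that $T$ \emph{colours}~$F$ if $<$ and $\chi$ can be chosen so that the patterns of all edges lie in $T$.

Colour the pairs from $[n]$ at random and declare the triples with pattern in $T$ to be edges. If $T$ is $d$-dense, then for every $\eta>0$ the resulting hypergraph is $(d,\eta,\wedge)$-dense with probability tending to $1$ (see~\cite{RRS} and~\cite[Section~2]{Reiher}). Hence
\begin{equation}\label{eq:lower}
\piee(F)\ge d\quad\text{whenever some $d$-dense palette does not colour $F$.}
\end{equation}
For instance, the nonconstant triples over $[\ell]$ form a $(1-1/\ell)$-dense palette, which does not colour $K_t$ when $t\ge R(3;\ell)$. This example is taken from~\cite{RRS}. Combined with the classical bound $R(3;\ell)\le e\,\ell!+1$ from~\cite{GG}, it gives the second inequality of Theorem~\ref{thm:main}.

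Reiher~\cite[Section~3]{Reiher} asked whether palette constructions are always optimal. Lamaison~\cite{Lamaison} proved this for the two weaker density notions considered in the survey and left the case of $\piee$ open (see~\cite[Section~7]{Lamaison}). We settle it.

\begin{thm}\label{thm:palette}
For every hypergraph $F$ with at least one edge,
\[
\piee(F)=\sup\{d\in[0,1]\colon\text{some $d$-dense palette does not colour $F$}\}.
\]
\end{thm}

Theorem~\ref{thm:palette} is proved in Sections~\ref{sec:reduced} and~\ref{sec:diagonal}. Theorems~\ref{thm:main} and~\ref{thm:double} are deduced from it in Section~\ref{sec:cliques}.

We determine neither the constant in Theorem~\ref{thm:main} nor the values of $\piee(K_9)$ and $\piee(K_{10})$. The former problem is tied to the growth of $R(3;m)$ (see Remark~\ref{rem:constant}). Concerning the latter, we can rule out an improvement of the lower bound $1/2$ by a \emph{symmetric} palette, that is, one invariant under permuting the three coordinates. All palettes used in~\cites{RRS,BPRRS} are symmetric.

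\begin{prop}
If $d>1/2$, then every symmetric $d$-dense palette colours $K_{10}$.
\end{prop}

\begin{proof}
More than half of all $(a,b)\in C^2$ satisfy $b\in N_3(a,a)$. So there are colours $a,b$, possibly equal, with $b\in N_3(a,a)$ and $a\in N_3(b,b)$. Pick $c\in N_3(a,a)\cap N_3(b,b)$. Split the ten vertices into five pairs indexed by $\ZZ/5\ZZ$ and give these pairs colour $c$. Use $a$ between pairs whose indices differ by $\pm1$, and $b$ between all other pairs. Every pattern is a permutation of $(a,a,b)$, $(b,b,a)$, $(a,a,c)$, or $(b,b,c)$.
\end{proof}

\section{Reduced hypergraphs}\label{sec:reduced}

Throughout this section and the next, $F$ is a fixed hypergraph with at least one edge. The regularity method for hypergraphs enters only through one quoted result.

A \emph{reduced hypergraph} $\cA$ with a finite index set $I\subseteq\mathbb N$ consists of disjoint finite nonempty sets $\cP^{ij}$ for $ij\in I^{(2)}$ and, for each $ijk\in I^{(3)}$, a tripartite hypergraph with classes $\cP^{ij}$, $\cP^{ik}$, $\cP^{jk}$. It is \emph{$d$-dense} if in each of these tripartite hypergraphs any two vertices from different classes form an edge with at least a proportion $d$ of the third class. It \emph{supports}~$F$ if there are an injection $\lambda\colon V(F)\to I$ and vertices $p^{uv}\in\cP^{\lambda(u)\lambda(v)}$ such that $p^{uv}p^{uw}p^{vw}$ is an edge of $\cA$ for every $uvw\in E(F)$. The following statement is contained in~\cite[Theorem~3.3]{Reiher}.

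\begin{thm}\label{thm:reduced}
If $0\le d<\piee(F)$, then there are $d$-dense reduced hypergraphs with arbitrarily large index sets that do not support $F$.
\end{thm}

We pass from reduced hypergraphs to palettes in two steps. The first one ignores pairs of equal colours.

\begin{dfn}
A sequence $(T_s)_{s\ge s_0}$ of palettes $T_s\subseteq[s]^3$ is \emph{nearly $d$-dense} if in $T_s$ we have $|N_h(a,b)|\ge(d-o(1))s$, uniformly over $h\in[3]$ and all \emph{distinct} $a,b\in[s]$.
\end{dfn}

\begin{prop}\label{prop:nearly}
If $0\le d<\piee(F)$, then there is a nearly $d$-dense sequence of palettes none of which colours $F$.
\end{prop}

\begin{prop}\label{prop:repair}
If there is a nearly $d$-dense sequence of palettes none of which colours~$F$, then for every $\eps>0$ some $(d-\eps)$-dense palette does not colour $F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:palette} assuming Propositions~\ref{prop:nearly} and~\ref{prop:repair}]
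The supremum is at most $\piee(F)$ by~\eqref{eq:lower}. It is at least $0$ because of the empty palette, and by the two propositions it is at least every $d\in[0,\piee(F))$.
\end{proof}

For Proposition~\ref{prop:nearly} we follow Lamaison~\cite{Lamaison} in selecting vertices of $\cA$ in rounds, shrinking the index set in each round. The next lemma is a weighted form of his selection lemma. It will allow us to run the method of conditional expectations. We write $\EE f$ for the average of a function on a finite set.

\begin{lemma}\label{lem:select}
For all $M\in\mathbb N$ and $\eps>0$ the following holds if the index set $I$ is sufficiently large. Suppose that functions $f^{xy}_z\colon\cP^{xy}\to[0,1]$ are given for $xy\in I^{(2)}$ and $z\in I\setminus\{x,y\}$, and that for some real $\beta$ and all $i<j<k$ in $I$
\[
\EE f^{jk}_i+\EE f^{ik}_j+\EE f^{ij}_k\le\beta .
\]
Then there are an $M$-element set $J\subseteq I$ and vertices $p^{xy}\in\cP^{xy}$ for $xy\in J^{(2)}$ such that for all $i<j<k$ in $J$
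\[
f^{jk}_i(p^{jk})+f^{ik}_j(p^{ik})+f^{ij}_k(p^{ij})\le\beta+\eps .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/9$. Round the three averages belonging to $i<j<k$ up to multiples of~$\eta$. By Ramsey's theorem we may assume that the outcome $(\beta_1,\beta_2,\beta_3)$ is the same for all triples. Then $\beta_1+\beta_2+\beta_3\le\beta+3\eta$. For $x<y$ the average $\EE f^{xy}_z$ is at most $\beta_1$, $\beta_2$, or $\beta_3$ according as $z<x$, $x<z<y$, or $y<z$.

Write each $(3M+2)$-subset of $I$ as $Z_1<x<Z_2<y<Z_3$ with $|Z_h|=M$. Call a vector $\alpha\in(\eta\ZZ\cap[0,1+2\eta])^3$ with $\alpha_1+\alpha_2+\alpha_3\le\beta+\eps$ \emph{suitable} for this subset if some $p\in\cP^{xy}$ satisfies $f^{xy}_z(p)\le\alpha_h$ for all $h\in[3]$ and $z\in Z_h$. By Ramsey's theorem we may assume that all $(3M+2)$-subsets of $I$ have the same suitable vectors.

We claim that there is at least one. Take $Y_1<x<Y_2<y<Y_3$ in $I$ with $|Y_h|\ge M(1+\eta)/\eta$. By averaging there is $p\in\cP^{xy}$ for which the numbers $m_h=|Y_h|^{-1}\sum_{z\in Y_h}f^{xy}_z(p)$ have sum at most $\beta+3\eta$. Choose $\alpha_h\in\eta\ZZ$ with $m_h+\eta\le\alpha_h<m_h+2\eta$. By Markov's inequality the proportion of $z\in Y_h$ with $f_z^{xy}(p)>\alpha_h$ is at most $m_h/(m_h+\eta)\le1/(1+\eta)$. So at least $M$ elements of $Y_h$ satisfy $f_z^{xy}(p)\le\alpha_h$, and $\alpha$ is suitable.

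Finally, choose an $M$-element set $J\subseteq I$ that leaves at least $M$ elements of $I$ before its first member, after its last member, and between any two of its members. For $x<y$ in $J$ we can extend $J$ to a set $Z_1<x<Z_2<y<Z_3$ as above. Let $p^{xy}$ witness that $\alpha$ is suitable for it. For $i<j<k$ in $J$ the three terms in the conclusion are then at most $\alpha_1$, $\alpha_2$, and $\alpha_3$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nearly}]
Fix a large integer $s$. By Theorem~\ref{thm:reduced} there is a $d$-dense reduced hypergraph $\cA$ that does not support $F$ and whose index set is as large as we wish in terms of $s$ and $F$. A choice of vertices $p^{xy}_1,\dots,p^{xy}_s\in\cP^{xy}$, with repetitions allowed, defines for all $i<j<k$ the palette
\[
T^{ijk}=\bigl\{(a,b,c)\in[s]^3\colon p^{ij}_ap^{ik}_bp^{jk}_c\in E(\cA)\bigr\}.
\]
A \emph{defect} of $ijk$ is a triple $(a,b,h)\in[s]^2\times[3]$ with $a\ne b$ such that in $T^{ijk}$
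\[
|N_h(a,b)\setminus\{a,b\}|<(d-s^{-1/3})(s-2).
\]
Suppose that all vertices are chosen independently and uniformly. Given the two vertices that represent $a$ and $b$, the left side is binomial with $s-2$ trials and success probability at least $d$. By Hoeffding's inequality the expected number of defects of $ijk$ is at most $3s^2\exp(-2s^{-2/3}(s-2))<1/2$.

We now fix the vertices $p^{xy}_c$ for $c=1,\dots,s$ in turn. Let $D^{ijk}_c$ be the conditional expectation of the number of defects of $ijk$, given the vertices with subscripts at most $c$. We maintain the inequality
\begin{equation}\label{eq:defects}
D^{ijk}_c<\frac12+\frac c{2s}
\end{equation}
for all triples from a shrinking, but still large, index set. It holds for $c=0$.

Suppose that it holds for $c-1$. The key point is that, since $a\neq b$, the event that $(a,b,h)$ is a defect involves only \emph{one} of the three vertices $p^{ij}_c$, $p^{ik}_c$, $p^{jk}_c$. Grouping the potential defects accordingly, we obtain
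\[
D^{ijk}_c=3s^2\bigl(f^{jk}_i(p^{jk}_c)+f^{ik}_j(p^{ik}_c)+f^{ij}_k(p^{ij}_c)\bigr)
\]
for functions with values in $[0,1]$ that depend only on the earlier choices. The average of the right side is $D^{ijk}_{c-1}$. Hence Lemma~\ref{lem:select} with $\eps=1/(6s^3)$ provides a large subset of the indices and vertices $p^{xy}_c$ satisfying~\eqref{eq:defects}.

After $s$ rounds no remaining triple has a defect. By Ramsey's theorem there are $|V(F)|$ remaining indices all of whose triples have the same palette $T_s$. If $T_s$ coloured $F$ by means of $<$ and $\chi$, then the increasing map $\lambda$ from $V(F)$ onto these indices and the vertices $p^{\lambda(u)\lambda(v)}_{\chi(uv)}$ would show that $\cA$ supports $F$. So the sequence $(T_s)$ is as required.
\end{proof}

\section{Repairing the diagonal}\label{sec:diagonal}

In this section we prove Proposition~\ref{prop:repair}. One cannot simply add patterns of the form $\langle a,a;c\rangle_h$ to a palette, since they may create a colouring of $F$. Instead we pass to a limit object, define its diagonal from the behaviour of pairs of distinct nearby points, and sample a new finite palette. We then show that a colouring of $F$ which uses the new diagonal can be turned into one which does not, by splitting its colour classes.

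\subsection{Passing to a limit}
Let $\Omega=\prod_{j\ge1}[8^{j^2}]$. A \emph{cell of level $j$} is a subset of $\Omega$ obtained by prescribing the first $j$ coordinates. For a Borel probability measure $\mu$ on $\Omega$, the powers of $\Omega$ carry the product measures. The next lemma is an instance of the construction of graph limits by Lov\'asz and Szegedy~\cite{LS}.

\begin{lemma}\label{lem:limit}
Under the assumption of Proposition~\ref{prop:repair} there are a Borel probability measure $\mu$ on $\Omega$ and a Borel set $U\subseteq\Omega^3$ with the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} For almost all $(x,y)\in\Omega^2$ and each $h\in[3]$ we have $\mu\{z\colon\langle x,y;z\rangle_h\in U\}\ge d$.
\item\label{it:b} For every ordering of $V(F)$, the maps $V(F)^{(2)}\to\Omega$ under which the patterns of all edges lie in $U$ form a null set.
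\end{enumerate}
\end{lemma}

\begin{proof}
Let $(T_s)$ be the given sequence. The weak regularity lemma of Frieze and Kannan~\cite{FK} yields successively finer partitions of $[s]$ as follows. The $j$-th partition splits each class of its predecessor into $8^{j^2}$ possibly empty parts, and the function $T_{s,j}$ obtained by averaging $\mathbf 1_{T_s}$ over the products of three classes satisfies
\begin{equation}\label{eq:cut}
\Bigl|\sum_{X\times Y\times Z}(\mathbf 1_{T_s}-T_{s,j})\Bigr|\le\frac{s^3}j\qquad\text{for all }X,Y,Z\subseteq[s].
\end{equation}
Indeed, refining by three sets that violate~\eqref{eq:cut} increases the mean square of the averaged function by more than $j^{-2}$, which can happen at most $j^2$ times.

Each cell $Q$ of level $j$ thus corresponds to a class $Q_s$ of the $j$-th partition. Pass to a subsequence along which $|Q_s|/s$ and $|T_s\cap(Q_s\times Q'_s\times Q''_s)|/s^3$ converge for all cells $Q,Q',Q''$. The limits define a probability measure $\mu$ on $\Omega$ and a measure $\nu\le\mu^3$ on $\Omega^3$. Let $W\colon\Omega^3\to[0,1]$ be a density of $\nu$ with respect to $\mu^3$, and set $U=\{W>0\}$.

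Only $s$ of the $s^2$ pairs of colours are diagonal, so $\nu(Q\times Q'\times\Omega)\ge d\mu(Q)\mu(Q')$ for all cells. Hence $\int W(x,y,z)\,d\mu(z)\ge d$ for almost all $(x,y)$. The same holds in the other two positions, and~\ref{it:a} follows.

For~\ref{it:b} fix an ordering of $V(F)$. For a $[0,1]$-valued function $f$ of three variables from a probability space put
\[
\Lambda(f)=\EE\prod_{\substack{uvw\in E(F)\\u<v<w}}f(x_{uv},x_{uw},x_{vw}),
\]
where the $x_{uv}$ are independent. By assumption $\Lambda(\mathbf 1_{T_s})=0$. Replace $\mathbf 1_{T_s}$ by $T_{s,j}$ in one factor at a time. Two edges of $F$ have at most one pair in common. So once all variables except the three of the current factor are fixed, the other factors form a product of three $[0,1]$-valued functions of one variable each. By~\eqref{eq:cut} each replacement therefore changes the expectation by at most $1/j$, and $\Lambda(T_{s,j})\le|E(F)|/j$. Letting $s\to\infty$ gives $\Lambda(W_j)\le|E(F)|/j$, where $W_j$ is the average of $W$ over products of cells of level $j$. As $W_j\to W$ in $L^1$, we get $\Lambda(W)=0$, which is~\ref{it:b}.
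\end{proof}

\subsection{Values on the diagonal}
The following lemma assigns diagonal values to a function that is only defined almost everywhere. Corrections on diagonals in a similar spirit occur in the work of Austin and Tao~\cite{AT} and of Petrov~\cite{Petrov}.

\begin{lemma}\label{lem:diag}
Let $\cK$ be a compact metric space and let $\sigma\colon\Omega^2\to\cK$ be measurable. There is a measurable map $\gamma\colon\Omega\to\cK$ such that for every $\Phi\subseteq\Omega$ of positive measure and every $\eps>0$ the set
\[
\bigl\{(x,x')\in\Phi^2\colon\operatorname{dist}(\sigma(x,x'),\gamma(x))<\eps\bigr\}
\]
has positive measure.
\end{lemma}

\begin{proof}
Say that a set $\Phi$ of positive measure is \emph{tied} to a closed set $B\subseteq\cK$ if $\sigma^{-1}(B)\cap(\Phi')^2$ has positive measure for every $\Phi'\subseteq\Phi$ of positive measure. For example, $\Omega$ is tied to $\cK$.

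Suppose that $\Phi$ is tied to a union $B_1\cup\dots\cup B_m$ of closed sets. Then every subset $\Phi_0\subseteq\Phi$ of positive measure has a subset tied to some $B_i$. Otherwise we could find sets $\Phi_0\supseteq\Phi_1\supseteq\dots\supseteq\Phi_m$ of positive measure such that $\sigma^{-1}(B_i)\cap\Phi_i^2$ is null for every $i\in[m]$, and $\Phi_m$ would contradict the assumption on $\Phi$. By exhaustion, $\Phi$ is up to a null set a countable disjoint union of sets each of which is tied to some $B_i$.

Iterating this, we obtain successively finer countable partitions of a set of full measure. Every class of the $n$-th partition is tied to a nonempty closed set of diameter at most $1/n$, which is contained in the closed set of its parent class. Let $\gamma(x)$ be the unique point common to the closed sets of all classes containing $x$, and let $\gamma$ be constant on the remaining null set. This map is a pointwise limit of countably valued measurable maps, so it is measurable. Given $\Phi$ and $\eps$, take $n>1/\eps$ and a class of the $n$-th partition that meets $\Phi$ in a set $\Phi'$ of positive measure. If $B$ is the closed set of this class, then all pairs in $\sigma^{-1}(B)\cap(\Phi')^2$ are as required.
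\end{proof}

From now on let $\mu$ and $U$ be given by Lemma~\ref{lem:limit}. For $x,x',z\in\Omega$ put
\[
A(x,x',z)=\{h\in[3]\colon\langle x,x';z\rangle_h\in U\}.
\]
Let $\cK$ be the set of all families $g=(g_A)_{A\subseteq[3]}$ of nonnegative functions in $L^2(\mu)$ with
\[
\sum_Ag_A=1\qquad\text{and}\qquad\sum_{A\ni h}\int g_A\,d\mu\ge d\quad\text{for each }h\in[3].
\]
With the weak topology, $\cK$ is compact and metrisable. The topology is generated by the maps $g\mapsto\int_Qg_A\,d\mu$, where $Q$ is a cell. Let $\sigma(x,x')$ be the family of the indicator functions of the eight sets $\{z\colon A(x,x',z)=A\}$. By Lemma~\ref{lem:limit}\ref{it:a} it belongs to $\cK$ for almost all $(x,x')$. On the exceptional null set we redefine it to be a fixed element of $\cK$. Then $\sigma$ is measurable by Fubini's theorem, and Lemma~\ref{lem:diag} yields a map $\gamma\colon\Omega\to\cK$.

Let $\gamma_A(x,z)$ be the limit, as $j\to\infty$, of the average of $\gamma(x)_A$ over the cell of level $j$ containing $z$. By martingale convergence, for every $x$ these limits exist for almost all $z$ and represent $\gamma(x)$. Where one of them does not exist we put $\gamma_{[3]}(x,z)=1$ and let the other seven values be $0$. So $(\gamma_A(x,z))_A$ is always a probability distribution on the subsets of $[3]$, and it is jointly measurable in $(x,z)$. For $B\subseteq[3]$ we set
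\[
w_B(x,z)=\sum_{A\supseteq B}\gamma_A(x,z).
\]
Then $w_\varnothing=1$, we have $w_{B'}\ge w_B$ whenever $B'\subseteq B$, and
\begin{equation}\label{eq:w}
\int w_{\{h\}}(x,z)\,d\mu(z)\ge d\qquad\text{for all }x\in\Omega\text{ and }h\in[3].
\end{equation}

\subsection{Splitting colour classes}
Fix an ordering of $V(F)$ and order the pairs of vertices lexicographically. Note that $uv<uw<vw$ whenever $u<v<w$.

Let $\chi\colon V(F)^{(2)}\to C$ be a map into a finite set such that no edge of $F$ has a constant pattern. For distinct $a,c\in C$ let $B_\chi(a,c)$ be the set of those $h\in[3]$ for which $\langle a,a;c\rangle_h$ is the pattern of an edge. Let $X(\chi)$ be the set of all $x\in\Omega^C$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:i} $(x_a,x_b,x_c)\in U$ whenever $a,b,c$ are distinct and $(a,b,c)$ is the pattern of an edge;
\item\label{it:ii} $w_{B_\chi(a,c)}(x_a,x_c)>0$ for all distinct $a,c\in C$.
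\end{enumerate}

\begin{lemma}\label{lem:split}
For every such $\chi$ the set $X(\chi)$ is null.
\end{lemma}

\begin{proof}
Unused colours impose no conditions, so we may take $\chi$ to be surjective. If $\chi$ is injective, then the claim follows from Lemma~\ref{lem:limit}\ref{it:b}. Otherwise let $a$ be a colour used more than once, and obtain $\chi'$ by giving the first pair of colour $a$ a new colour $a'$. By downward induction on the number of colours it suffices to show that if $X(\chi)$ has positive measure, then so does $X(\chi')$.

Let $D=C\setminus\{a\}$ and $r=|D|$, and abbreviate $B_c=B_\chi(a,c)$. Write the points of $\Omega^C$ as $(x,y)$, where $x$ is the coordinate of $a$ and $y\in\Omega^D$. We first check that
\begin{equation}\label{eq:split}
(x,y),(x',y)\in X(\chi)\qquad\text{and}\qquad A(x,x',y_c)\supseteq B_c\ \text{ for all }c\in D
\end{equation}
imply that the point assigning $x$ to $a'$, $x'$ to $a$, and $y$ to $D$ lies in $X(\chi')$.

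Consider an edge whose pattern under $\chi'$ has three distinct colours. If the same is true under $\chi$, then~\ref{it:i} is inherited from $(x,y)$ or from $(x',y)$. If not, its colours are $a'$, $a$, and some $c\in D$. As $a'$ was given to the first pair of its class, the pattern is $\langle a',a;c\rangle_h$ for some $h\in B_c$, and $\langle x,x';y_c\rangle_h\in U$ by~\eqref{eq:split}. This proves~\ref{it:i}. For~\ref{it:ii}, observe that $B_{\chi'}(a',\cdot)$ is always empty, because $a'$ is used only once. Also $B_{\chi'}(a,a')$ is empty, because $\chi$ has no constant pattern. Every other set $B_{\chi'}(\cdot,\cdot)$ is contained in the corresponding set for $\chi$, with $a'$ read as $a$. So~\ref{it:ii} is inherited as well.

It remains to show that~\eqref{eq:split} holds on a set of positive measure. Choose $\delta\in(0,1)$ such that
\[
X_\delta=\{(x,y)\in X(\chi)\colon w_{B_c}(x,y_c)\ge\delta\text{ for all }c\in D\}
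\]
has positive measure, and let $\eta=(\delta/2)^r/4$. Whenever the section $X_\delta(x)\subseteq\Omega^D$ has positive measure, martingale convergence gives a product of cells, of positive measure, in which it has relative measure at least $1-\eta$. There are only countably many such products. Hence one of them, say $\Psi=\prod_{c\in D}\Psi_c$, serves all $x$ from a set $\Phi$ of positive measure.

For $c\in D$ consider the continuous function
\[
L_c\colon\cK\to[0,1],\qquad L_c(g)=\frac1{\mu(\Psi_c)}\sum_{A\supseteq B_c}\int_{\Psi_c}g_A\,d\mu .
\]
For $x\in\Phi$ we have $w_{B_c}(x,z)\ge\delta$ for a proportion at least $1-\eta$ of all $z\in\Psi_c$, whence $L_c(\gamma(x))\ge3\delta/4$. By uniform continuity and Lemma~\ref{lem:diag}, the pairs $(x,x')\in\Phi^2$ with $L_c(\sigma(x,x'))\ge\delta/2$ for all $c\in D$ form a set of positive measure. For almost every such pair, each of the sets
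\[
Z_c=\{z\in\Psi_c\colon A(x,x',z)\supseteq B_c\}
\]
has relative measure at least $\delta/2$ in $\Psi_c$. So $\prod_cZ_c$ has relative measure at least $4\eta$ in $\Psi$, and its intersection with $X_\delta(x)\cap X_\delta(x')$ has relative measure at least $2\eta$. Every $y$ in this intersection satisfies~\eqref{eq:split}, and Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
For a large integer $s$ choose $x_1,\dots,x_s\in\Omega$ independently according to $\mu$. Given these points, choose independently for each ordered pair of distinct $a,c\in[s]$ a set $A_{ac}\subseteq[3]$ with distribution $(\gamma_A(x_a,x_c))_A$. Let $T\subseteq[s]^3$ consist of
\begin{itemize}
\item the triples $(a,b,c)$ of distinct colours with $(x_a,x_b,x_c)\in U$, and
\item the triples $\langle a,a;c\rangle_h$ with $a\ne c$ and $h\in A_{ac}$.
\end{itemize}

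Fix $a,b\in[s]$ and $h\in[3]$, and condition on $x_a$ and $x_b$. The events $c\in N_h(a,b)$ for $c\notin\{a,b\}$ are independent. Almost surely each has probability at least $d$, by Lemma~\ref{lem:limit}\ref{it:a} if $a\ne b$ and by~\eqref{eq:w} if $a=b$. By Hoeffding's inequality $T$ is $(d-\eps)$-dense with probability at least $1-3s^2\exp(-\eps^2(s-2)/2)$, which is positive for large $s$.

Next fix an ordering of $V(F)$ and a map $\chi\colon V(F)^{(2)}\to[s]$. If some edge has a constant pattern, then this pattern is not in $T$. Otherwise, given $x=(x_1,\dots,x_s)$, the probability that all patterns lie in $T$ is $\prod_{a\ne c}w_{B_\chi(a,c)}(x_a,x_c)$ if $x$ satisfies~\ref{it:i}, and $0$ if it does not. So it vanishes outside $X(\chi)$, which is null by Lemma~\ref{lem:split}. As there are only finitely many orderings and maps $\chi$, almost surely $T$ does not colour $F$.
\end{proof}

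\section{Embedding cliques by means of palettes}\label{sec:cliques}

It is now convenient to count missing patterns. For an integer $\Delta\ge1$ we call $T\subseteq C^3$ a \emph{$\Delta$-palette} if $|C\setminus N_h(a,b)|\le\Delta$ for all $a,b\in C$ and $h\in[3]$. The advantage of this notion is that the restriction $T\cap(C')^3$ to a nonempty set $C'\subseteq C$ is again a $\Delta$-palette.

\begin{fact}\label{fact:kappa}
For a real $k\ge1$ we have $\kappa(F)\le k$ if and only if, for every $\Delta$, all $\Delta$-palettes with more than $k\Delta$ colours colour $F$.
\end{fact}

\begin{proof}
A $\Delta$-palette with $n>k\Delta$ colours is $(1-\Delta/n)$-dense, and $1-\Delta/n>1-1/k$. So the forward implication follows from~\eqref{eq:lower}. Conversely, a $d$-dense palette with $n$ colours that does not colour $F$ is a $\Delta$-palette for some $\Delta$ with $1\le\Delta\le(1-d)n$. Then $n\le k\Delta$ gives $d\le1-1/k$, and Theorem~\ref{thm:palette} applies.
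\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
We may assume that $\kappa(K_t)$ is finite. Consider a $\Delta$-palette with more than $(\kappa(K_t)+1)\Delta$ colours and let $a$ be any colour. Both $N_1(a,a)$ and $N_3(a,a)$ have more than $\kappa(K_t)\Delta$ elements, so the restrictions to these sets colour $K_t$. Place a copy of $K_t$ coloured from $N_1(a,a)$ before a copy coloured from $N_3(a,a)$, and give all pairs between the two copies colour $a$. This is a valid colouring of $K_{2t}$, and the first assertion follows from Fact~\ref{fact:kappa}. By~\eqref{eq:K5} we have $\kappa(K_5)=3/2$, and therefore $\kappa(K_{5\cdot2^j})\le j+3/2$.
\end{proof}

A palette in which every $N_h(a,b)$ is nonempty colours $K_4$, by the same construction. So $\kappa(K_4)=1$, and the argument also recovers~\eqref{eq:RRS}. It is the palette counterpart of the binary trees used in~\cite{RRS}: each level spends one colour to gain a factor $2$. We shall instead spend $m$ colours per level to gain a factor $R(3;m)-1$. For this we need $m$ colours among which only constant patterns can be missing. They are found by the usual deletion argument (cf.~\cite{Spencer}).

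\begin{lemma}\label{lem:free}
Every $\Delta$-palette $T$ with $n\ge20m^2\Delta$ colours has a set $S$ of $m$ colours such that all nonconstant triples in $S^3$ belong to $T$.
\end{lemma}

\begin{proof}
At most $n^2\Delta$ triples with three distinct entries are missing from $T$, and at most $3n\Delta$ triples with exactly two distinct entries. The expected number of these triples inside a random set of $2m$ colours is at most
\[
n^2\Delta\Bigl(\frac{2m}n\Bigr)^3+3n\Delta\Bigl(\frac{2m}n\Bigr)^2\le\frac{20m^3\Delta}n\le m .
\]
Take a set containing at most $m$ of them and delete one colour from each.
\end{proof}

\begin{prop}\label{prop:levels}
Let $m,j\ge1$ and $r=R(3;m)-1$. Every $\Delta$-palette with at least $(20m^2+2m(j-1))\Delta$ colours colours every $r^j$-colourable hypergraph $F$.
\end{prop}

\begin{proof}
We use induction on $j$. Let $C$ be the set of colours, let $S$ be given by Lemma~\ref{lem:free}, and set
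\[
C'=\bigcap_{a\in S}\bigl(N_1(a,a)\cap N_3(a,a)\bigr).
\]
Then $|C'|\ge|C|-2m\Delta>0$. Partition $V(F)$ into sets $V_1,\dots,V_r$ that induce $r^{j-1}$-colourable hypergraphs. Each of these hypergraphs is coloured by the restriction of the palette to $C'$. For $j=1$ this holds because they have no edges, and for $j\ge2$ it is the induction hypothesis.

Concatenate the resulting orderings so that $V_1<\dots<V_r$. By the definition of $r$ there is a map $\phi\colon[r]^{(2)}\to S$ without a monochromatic triangle. Give all pairs between $V_i$ and $V_{i'}$ the colour $\phi(ii')$. An edge meeting three of the sets $V_i$ has a nonconstant pattern in $S^3$. An edge meeting exactly two of them has pattern $(c,a,a)$ or $(a,a,c)$ with $a\in S$ and $c\in C'$. All these patterns belong to the palette.
\end{proof}

The last ingredient is the following theorem of OpenAI~\cite{OpenAI} (see also Steiner~\cite{Steiner}). Since it is very recent, we recall its short proof in Appendix~\ref{app}.

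\begin{thm}\label{thm:Ramsey}
As $m\to\infty$ we have $R(3;m)\ge m^{(1/3-o(1))m}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality was derived in the introduction. Let $F$ be $t$-colourable, let $m\ge1$, and put $r=R(3;m)-1$. Fact~\ref{fact:kappa} and Proposition~\ref{prop:levels} with $j=\lceil\log t/\log r\rceil$ give
\begin{equation}\label{eq:final}
\kappa(F)\le20m^2+\frac{2m\log t}{\log r}.
\end{equation}
Choose $m=\lfloor\sqrt{\log t}/\log\log t\rfloor$. Then $m^2=o(\log t/\log\log t)$, and Theorem~\ref{thm:Ramsey} yields $\log r\ge(1/6-o(1))\,m\log\log t$. Hence $\kappa(F)\le(12+o(1))\log t/\log\log t$, as desired.
\end{proof}

\begin{rem}\label{rem:constant}
If $R(3;m)=m^{(\rho+o(1))m}$ for some $\rho$, necessarily in $[1/3,1]$, then~\eqref{eq:final} and the construction from the introduction give Theorem~\ref{thm:main} with the constants $\rho/4$ and $\rho$. That construction also shows that the first inequality of Theorem~\ref{thm:main} implies $R(3;m)\ge m^{\Omega(m)}$. So no proof can avoid a superexponential Ramsey bound.
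\end{rem}

\begin{rem}
For an arbitrary hypergraph $F$ with at least one edge, let $\tau(F)$ be the least number of colours for the pairs of $V(F)$ such that no edge has a constant pattern. The palette of nonconstant triples, Lemma~\ref{lem:free}, and Fact~\ref{fact:kappa} give
\[
\tau(F)-1\le\frac1{1-\piee(F)}\le20\,\tau(F)^2 .
\]
Thus $\piee$ is bounded away from $1$ on a class of hypergraphs if and only if $\tau$ is bounded on it.
\end{rem}

\appendix
\section{The Ramsey construction}\label{app}

Nothing in this appendix is new. The construction is that of~\cite{OpenAI}, and its first step comes from work on hat guessing~\cite{ABST}.

\begin{proof}[Proof of Theorem~\ref{thm:Ramsey}]
For a large integer $q$ put $\ell=\lceil2q\log q\rceil$, $s=\ell^2$, and $w=s\lceil\log q\rceil$. We first find maps $f,g\colon[q]^s\to[q]^s$ such that
\begin{equation}\label{eq:guess}
\text{for all $x,y\in[q]^s$ there is $i\in[s]$ with $x_i=f(y)_i$ or $y_i=g(x)_i$.}
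\end{equation}
The value $f(y)$ depends only on the \emph{prefix} $(y_1,\dots,y_\ell)$ and is chosen uniformly and independently for each prefix. Given $\ell$ distinct prefixes, the probability that their values miss some symbol in a given coordinate is at most $qe^{-\ell/q}\le1/q$. There are fewer than $q^s$ sets of $\ell$ prefixes. So we can fix $f$ such that the values of any $\ell$ prefixes show all $q$ symbols in some coordinate. For each $x$ there are then fewer than $\ell$ prefixes whose values differ from $x$ in every coordinate. List them and let $g(x)_i$ be the $i$-th entry of the $i$-th prefix on the list, with arbitrary values for larger $i$. This gives~\eqref{eq:guess}.

For $j=1,\dots,q$ we now construct a colouring of the edges of a complete graph on $n_j$ vertices with colours from $[jw]$ and without monochromatic triangles. Along with it we construct for each colour $a$ a labelling $\lambda_a$ of the vertices by $[j]$ under which the ends of every edge of colour $a$ have different labels. We start with $n_1=1$.

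For $j\ge2$ choose greedily a family $\cF$ of $w$-subsets of $[jw]$ with $|P\setminus Q|\ge s$ for all distinct $P,Q\in\cF$ and
\[
|\cF|\ge\binom{jw}{w}(jw)^{-2s}\ge j^w(qw)^{-2s}.
\]
For each $P\in\cF$ take a copy $V_P$ of the previous construction using the colours in $[jw]\setminus P$, and put $\lambda_a=j$ on $V_P$ for $a\in P$. For each pair $\{P,Q\}\subseteq\cF$, taken in one fixed order, select distinct colours $a_1,\dots,a_s\in Q\setminus P$ and $b_1,\dots,b_s\in P\setminus Q$. Given $u\in V_P$ and $v\in V_Q$, apply~\eqref{eq:guess} to $x=(\lambda_{a_i}(u))_i$ and $y=(\lambda_{b_i}(v))_i$. Colour $uv$ with some $a_i$ for which $x_i=f(y)_i$, or with some $b_i$ for which $y_i=g(x)_i$.

An edge of colour $a$ between two blocks has exactly one end with $\lambda_a=j$. So the labellings have the required property, and no monochromatic triangle meets three blocks. If two vertices of a block $V_P$ are joined in a colour $a\notin P$ to the same vertex outside $V_P$, then by the colouring rule they have the same label $\lambda_a$. Hence they are not joined to each other in colour $a$, and there is no monochromatic triangle at all.

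Put $m=qw=q^{3+o(1)}$. Since $s\log(qw)=O(w)$, we obtain
\[
n_q\ge(q!)^w(qw)^{-2sq}=q^me^{-O(m)}=m^{(1/3-o(1))m}.
\]
The ratio of consecutive values of $m$ tends to $1$, so the bound extends to all $m$ by monotonicity.
\end{proof}

\providecommand{\cites}[1]{\cite{#1}}
\end{document}
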